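\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,bm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathbb U}
\newcommand{\M}{\mathfrak M}
\newcommand{\form}{\mathfrak f}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ba}{\mathbf a}
\newcommand{\bd}{\mathbf d}
\newcommand{\bh}{\mathbf h}
\newcommand{\bmm}{\mathbf m}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\br}{\mathbf r}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bxi}{\bm\xi}
\newcommand{\brho}{\bm\rho}
\newcommand{\pr}[1]{\langle #1\rangle}

\title{Short proofs in the ergodic Waring--Goldbach problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

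\begin{document}

\begin{abstract}
We give short proofs of the approximation formula and the maximal theorem of
Anderson, Cook, Hughes and Kumchev for prime points on $k$-spheres. The maximal
theorem is deduced from Selberg's sieve, independently of the approximation
formula, and in a wider range. For ordinary spheres we obtain the sharp range
$p>n/(n-2)$ in every dimension $n\ge5$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns averages over the prime points of the $k$-sphere
\[ \form(\bx):=x_1^k+\dots+x_n^k=\lambda . \]
The model for the subject is a theorem of Magyar, Stein and Wainger \cite{MSW},
which followed work of Bourgain \cite{Bourgain} and Magyar \cite{Magyar}: for
$n\ge5$, the maximal function of the averages over lattice points on spheres is
bounded on $\ell^p(\Z^n)$ exactly when $p>n/(n-2)$. Anderson, Cook, Hughes and
Kumchev \cite{ACHK} carried this theory to the primes. Their two central results
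are an approximation formula and a maximal theorem, and we reprove both. We do
not revisit their applications to equidistribution and ergodic theory.

Let $\bp$ denote a vector of $n$ primes, and put $\log\bp=\prod_j\log p_j$ and
$e(t)=e^{2\pi it}$. The objects of study are
\[ R(\lambda)=\sum_{\form(\bp)=\lambda}\log\bp,\qquad
\omega_\lambda=\frac1{R(\lambda)}\sum_{\form(\bp)=\lambda}(\log\bp)\,\delta_{\bp},
\qquad
\widehat{\omega_\lambda}(\bxi)=\sum_{\bx}\omega_\lambda(\bx)e(\bx\cdot\bxi). \]
Let $\Gamma_{n,k}$ be Hua's progression of admissible $\lambda$, and let
$n_1(k)=\min(2^k,k^2+k)+3$. The asymptotic formula in the Waring--Goldbach
problem gives
\begin{equation}\label{eq:R}
R(\lambda)\gtrsim\lambda^{n/k-1}\qquad\text{for large }\lambda\in\Gamma_{n,k},
\end{equation}
when $n>2^k$ or $n\ge n_1(k)$; see \cite{Hua} and \cite[\S1]{ACHK}. We use
\eqref{eq:R} only to normalize the averages.

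The first theorem needs some notation. Write $\U_q=(\Z/q\Z)^*$ and
$\U_{\bq}=\prod_j\U_{q_j}$. Products, quotients and inequalities of vectors are
taken coordinatewise. With $[q,r]$ the least common multiple, set
\begin{gather*}
g(a,q;b,r)=\frac1{\varphi([q,r])}\sum_{x\in\U_{[q,r]}}
 e\Big(\frac{ax^k}q+\frac{bx}r\Big),\\
\mathfrak S(\lambda;\ba,\bq)=\sum_{q=1}^\infty\sum_{a\in\U_q}e(-\lambda a/q)
 \prod_{j=1}^n g(a,q;a_j,q_j).
\end{gather*}
Let $\psi$ be smooth with $\one_{[-1,1]^n}\le\psi\le\one_{[-2,2]^n}$, and let
$\psi_h(\bx)=\psi(h\bx)$. Let
$d\sigma_\lambda=\lambda^{1-n/k}\,dS/|\nabla\form|$, where $dS$ is surface
measure on $\{\bx\in\R_+^n:\form(\bx)=\lambda\}$. A tilde denotes the Fourier
transform on $\R^n$.

\begin{thm}[Approximation Formula]\label{thm:approx}
Let $k\ge2$, $n\ge n_1(k)$ and $B>0$, and fix a sufficiently large $C$. Let
$\Lambda$ be large, $(2\Lambda)^{1/k}\le N\lesssim\Lambda^{1/k}$ and
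$Q=(\log N)^C$. For $\lambda\in\Gamma_{n,k}\cap[\Lambda,2\Lambda]$, define the
convolution operator $E_\lambda$ by
\begin{equation}\label{eq:approx}
\widehat{\omega_\lambda}(\bxi)=\frac{\lambda^{n/k-1}}{R(\lambda)}
\sum_{1\le\bq\le Q}\sum_{\ba\in\U_{\bq}}\mathfrak S(\lambda;\ba,\bq)\,
\psi_{N/Q}(\bq\bxi-\ba)\,\widetilde{d\sigma_\lambda}(\bxi-\ba/\bq)
+\widehat{E_\lambda}(\bxi).
\end{equation}
Then
$\big\|\sup_\lambda|E_\lambda f|\big\|_{2}\lesssim(\log\Lambda)^{-B}\|f\|_{2}$
for all $f\in\ell^2(\Z^n)$.
\end{thm}

This is Theorem 1 of \cite{ACHK}. Each summand is read as a function on $\T^n$
supported near $\ba/\bq$. As in the original proof, one $N$ serves for all
$\lambda\in[\Lambda,2\Lambda]$; Remark \ref{rem:N} shows that $N$ may also vary
with $\lambda$.

For the second theorem, put $s_2=4$, and $s_k=n_1(k)-1$ when $k\ge3$.

\begin{thm}\label{thm:max}
Let $k\ge2$ and $n>s_k$. The maximal function
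$A_*f=\sup_{\lambda\in\Gamma_{n,k}}|\omega_\lambda\star f|$ is bounded on
$\ell^p(\Z^n)$ for all $p>2n/(2n-s_k)$.
\end{thm}

\begin{remark}
Theorem 3 of \cite{ACHK} asserts this for $n\ge\max(n_1(k),n_2(k))$ and
$p>2n/(2n-n_2(k))$, where $n_2(k)=k2^{k-1}+1$ for $k\le6$ and
$n_2(k)=k^2(k-1)+1$ for $k\ge7$. Since $s_k<n_2(k)$ for every $k$, Theorem
\ref{thm:max} contains it. For $k=2$ we obtain the sharp range $p>n/(n-2)$ when
$n\ge5$, as against $n\ge7$ in \cite{ACHK}. The possibility of reaching $n\ge5$
was raised by Anderson \cite{Anderson}. For $k\ge3$, the result of \cite{ACHK}
was improved in \cite{ACHK2}. Our range of $p$ is the wider one when $n$ is large
in terms of $k$, while that of \cite{ACHK2} can be wider when $n$ is near $k^2+k$.
\end{remark}

Let us compare the proofs. In \cite{ACHK}, the maximal theorem rests on the
Approximation Formula, on an $\ell^p$ analysis of its main term through a
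mollified spherical maximal function, and on the maximal theorems for integer
points of \cite{MSW} and \cite{Hughes}. We use none of these. Because $A_*$ is
positive, the primes may be replaced by a sieve majorant, which is a short sum of
Ramanujan sums. No exponential sum over primes then occurs, and every error term
saves a power of $\lambda$. On the major arcs we hold the circle method variable
fixed, so the only maximal theorem needed is that of Hardy and Littlewood.

The ingredients have known sources. The majorant is Selberg's, in the form
studied by Ramar\'e and Ruzsa \cite{RR} and by Green and Tao \cite{GT}. Removing
the supremum over $\lambda$ by an integral over the circle goes back to
\cite{Magyar}. Our splitting into an analytic and an arithmetic factor is an
elementary version of the sampling argument in \cite[\S2]{MSW}. The analytic
factor is treated by a square function, as in \cite{DR}. For the arithmetic
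factor we interpolate between an $\ell^1$ bound for Ramanujan sums and
orthogonality, following the approach of \cite{Wierdl} and \cite[\S4]{ACHK}.

Our proof of Theorem \ref{thm:approx} is closer to the original. It keeps the
idea, due to \cite{ACHK}, of taking a supremum inside a mean value (Lemma
\ref{lem:mean}). However, one pointwise inequality and one tail estimate replace
the two levels of linear major arcs and the five successive error terms. The
classical estimates of Vinogradov and Hua replace those of Shparlinski and of
Balog and Perelli, and the modification of Harman's theorem.

Section \ref{sec:sums} collects the exponential sum estimates, and Section
\ref{sec:approx} proves Theorem \ref{thm:approx}. Sections \ref{sec:sieve} and
\ref{sec:major} prove Theorem \ref{thm:max}; they do not use Lemma
\ref{lem:primes} or Section \ref{sec:approx}.

\section{Bounds for exponential sums and integrals}\label{sec:sums}

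Throughout, $N$ is large, $L=\log N$, the letter $\varpi$ denotes a prime, and
$\eps>0$ is arbitrarily small. Define
\[ \M(X,Y)=\bigcup_{q\le Y}\bigcup_{a\in\U_q}\{\theta\in\T:|q\theta-a|\le Y/X\}. \]
This set has measure at most $2Y^2/X$. By Dirichlet's theorem, any $\theta$
outside it satisfies $|\theta-a/q|\le q^{-2}$ for a reduced fraction with
$Y<q\le X/Y$.

We need the standard bounds \cite[Theorems 7.1 and 7.3]{Vaughan}
\begin{gather}
\frac1m\sum_{x\bmod m}e\Big(\frac{ux^k+vx}m\Big)\lesssim m^{-1/k+\eps}
\qquad\text{when }\gcd(u,v,m)=1,\label{eq:complete}\\
I(\beta,\eta):=\int_0^1e(\beta x^k+\eta x)\,dx
\lesssim(1+|\beta|+|\eta|)^{-1/k}.\label{eq:I}
\end{gather}
For $d\mid m$, the part of \eqref{eq:complete} with $d\mid x$ is $d^{-1}$ times an
average of the same kind, whose reduced modulus is at least $m/d^k$. So this part
is also $O(m^{-1/k+\eps})$. M\"obius inversion with $m=[q,r]$ now gives
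\begin{equation}\label{eq:g}
g(a,q;b,r)\lesssim q^{-1/k+\eps}\qquad(a\in\U_q,\ b\in\U_r).
\end{equation}
These bounds will be summed by means of
\begin{equation}\label{eq:conv}
\sum_{q=1}^\infty\sum_{a\in\U_q}\int_\R\big(q(1+|\beta|)\big)^{-\gamma}\,d\beta
<\infty\qquad(\gamma>2).
\end{equation}

\begin{lemma}\label{lem:mean}
If $2l=n_1(k)-1$ and $|a_x|\le1$, then
\[ N^k\int_\T\sup_\xi\Big|\frac1N\sum_{x\le N}a_xe(\theta x^k+\xi x)\Big|^{2l}
d\theta\lesssim L. \]
\end{lemma}

\begin{proof}
Call the sum over $x$ $h(\theta,\xi)$. As $h^l$ has at most $lN$ frequencies in
$\xi$, we have $\sup_\xi|h|^{2l}\le lN\int_\T|h|^{2l}\,d\xi$. The integral of
$|h|^{2l}$ over $\T^2$ is at most the number $J$ of solutions of
\[ \sum_{i\le l}(x_i^k-y_i^k)=\sum_{i\le l}(x_i-y_i)=0,\qquad 1\le x_i,y_i\le N. \]
It remains to recall that $J\lesssim N^{2l-k-1}L$. For $k=2$, $l=3$, see
\cite{BB}. For $k=3,4$, where $2l=2^k+2$, see Br\"udern and Robert \cite{BR}. For
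$k\ge5$ we have $2l>k(k+1)$, so Vinogradov's system of degree $k$ has
$O(N^{2l-k(k+1)/2})$ solutions \cite[\S5]{BDG}. By orthogonality the same bound
holds with any right-hand sides. Sum it over the $O(N^{2+\dots+(k-1)})$ possible
right-hand sides in degrees $2,\dots,k-1$.
\end{proof}

\begin{lemma}\label{lem:Weyl}
Let $T(\theta)=\sup_\xi|N^{-1}\sum_{x\le N}e(\theta x^k+\xi x)|$ and
$\mathfrak m=\T\setminus\M(N^k,N^{1/8})$. For each $s>s_k$ there is a $\delta>0$
such that $N^k\int_{\mathfrak m}T(\theta)^s\,d\theta\lesssim N^{-\delta}$.
\end{lemma}

\begin{proof}
Weyl's inequality \cite[Lemma 2.4]{Vaughan} gives
$T(\theta)\lesssim N^\eps Y^{-2^{1-k}}$ when $1\le Y\le N$ and
$\theta\notin\M(N^k,Y)$. For $k\ge3$, apply this with $Y=N^{1/8}$ to $T^{s-s_k}$,
and apply Lemma \ref{lem:mean} to $T^{s_k}$. For $k=2$ we have $\M(N^2,N)=\T$, so
$\mathfrak m$ is covered by the sets $\M(N^2,2Y)\setminus\M(N^2,Y)$ with
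$Y=2^jN^{1/8}\le N$, $j\ge0$. Each contributes $O(N^\eps Y^{2-s/2})$, and $s>4$.
\end{proof}

The last lemma concerns
$S(\theta,\xi)=N^{-1}\sum_{\varpi\le N}(\log\varpi)e(\theta\varpi^k+\xi\varpi)$,
which is $O(1)$. We quote the classical estimate of Vinogradov and Hua. For
$d\ge1$ and $A>0$ there is a $\sigma(d,A)>0$ such that
\begin{equation}\label{eq:VH}
\max_{M\le N}\Big|\sum_{\varpi\le M}(\log\varpi)e(h(\varpi))\Big|\lesssim NL^{-A}
\end{equation}
for every real polynomial $h$ of degree $d$ whose leading coefficient lies outside
$\M(N^d,L^{\sigma(d,A)})$. This is \cite[Theorem 10]{Hua} after partial summation;
see also Step 1 in the proof of \cite[Theorem 1]{Trojan}.

\begin{lemma}\label{lem:primes}
Let $A>0$.
\begin{itemize}
\item[(i)] If $C$ is large enough, then $S(\theta,\xi)\lesssim L^{-A}$ unless
$\theta\in\M(N^k,L^C)$ and $\xi\in\M(N,L^C)$.
\item[(ii)] If $q,r,|\beta|,|\eta|$ are at most a fixed power of $L$, then
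\[ S(a/q+\beta N^{-k},\,b/r+\eta N^{-1})=g(a,q;b,r)I(\beta,\eta)+O(L^{-A}). \]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $Y=L^{\sigma(k,A)}$ and $Z=L^{\sigma(1,A+2\sigma(k,A))}$, and take
$L^C\ge YZ$. By \eqref{eq:VH} we may assume that $\theta=a/q+\beta N^{-k}$ with
$q,|\beta|\le Y$, and hence that $\xi\notin\M(N,YZ)$. Then none of the numbers
$\xi+t/q$, $t\in\Z$, lies in $\M(N,Z)$. Expand $e(ax^k/q)$ in the $q$ characters
$e(tx/q)$, and remove $e(\beta(x/N)^k)$ by partial summation. These steps cost a
factor $O(Y^2)$, and \eqref{eq:VH} with $d=1$ finishes the proof.

(ii) Sort the primes into classes modulo $[q,r]$. In each reduced class, apply the
Siegel--Walfisz theorem and sum by parts against $e(\beta(x/N)^k+\eta x/N)$. The
theorem saves any power of $L$, and these steps lose only a fixed power.
\end{proof}

\section{Proof of the Approximation Formula}\label{sec:approx}

Let $\M=\M(N^k,Q)$ and $F(\theta;\bxi)=\prod_jS(\theta,\xi_j)$, and put
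\begin{gather*}
\Psi(\bxi)=\sum_{1\le\bq\le Q}\sum_{\ba\in\U_{\bq}}\psi_{N/Q}(\bq\bxi-\ba),\\
F^*(a/q,\beta;\bxi)=\sum_{1\le\bq\le Q}\sum_{\ba\in\U_{\bq}}
\psi_{N/Q}(\bq\bxi-\ba)\prod_{j=1}^ng(a,q;a_j,q_j)\,I\big(\beta,N(\xi_j-a_j/q_j)\big).
\end{gather*}
The summands have disjoint supports, so $0\le\Psi\le1$, and $\Psi=1$ on
$\M(N,Q)^n$. We write $\theta=a/q+\beta N^{-k}$. This identifies $\M$ with the set
of pairs $(a/q,\beta)$ such that $\max(q,q|\beta|)\le Q$.

Orthogonality gives
$R(\lambda)\widehat{\omega_\lambda}(\bxi)
=N^n\int_\T F(\theta;\bxi)e(-\lambda\theta)\,d\theta$.
By the coarea formula, $t\mapsto N^n\prod_jI(tN^k,N\eta_j)$ is the Fourier
transform of a function that equals the continuous function
$\lambda^{n/k-1}\widetilde{d\sigma_\lambda}(\bm\eta)$ for $0<\lambda\le N^k$. The
transform is integrable by \eqref{eq:I}. So, by Fourier inversion, $R(\lambda)$
times the main term in \eqref{eq:approx} is
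$N^{n-k}\sum_{q,a}\int_\R F^*e(-\lambda\theta)\,d\beta$. Subtracting, we get
\begin{equation}\label{eq:E}
\frac{R(\lambda)}{N^{n-k}}\widehat{E_\lambda}
=N^k\int_\T(F-\one_\M F^*)\,e(-\lambda\theta)\,d\theta
-\sum_{q,a}\int_{\max(q,q|\beta|)>Q}F^*e(-\lambda\theta)\,d\beta .
\end{equation}
On the right, $\lambda$ occurs only in a unimodular scalar. Apply both sides to
$f$ as multipliers and take absolute values inside the integrals. By \eqref{eq:R},
Minkowski's inequality and Plancherel's theorem, the $\ell^2$ norm of
$f\mapsto\sup_\lambda|E_\lambda f|$ is at most a constant times
\begin{equation}\label{eq:two}
N^k\int_\T\sup_{\bxi}|F-\one_\M F^*|\,d\theta
+\sum_{q,a}\int_{\max(q,q|\beta|)>Q}\sup_{\bxi}|F^*|\,d\beta .
\end{equation}

Take $A=B+n_1(k)$, and let $C\ge B$ be as in Lemma \ref{lem:primes}(i). Part (ii)
of that lemma gives $F^*=\Psi F+O(Q^{-2}L^{-B})$ for $\theta\in\M$. Wherever
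$\one_\M(\theta)\Psi(\bxi)\ne1$, part (i) shows that some factor of $F$ is
$O(L^{-A})$. Therefore, for all $\theta$,
\begin{equation}\label{eq:point}
\sup_{\bxi}|F-\one_\M F^*|\lesssim
L^{-A}\sup_\xi|S(\theta,\xi)|^{n_1(k)-1}+Q^{-2}L^{-B}\one_\M(\theta).
\end{equation}
By Lemma \ref{lem:mean} and $|\M|\le2Q^2N^{-k}$, the first term of \eqref{eq:two}
is $O(L^{n_1(k)-A}+L^{-B})=O(L^{-B})$.

In the second term, $H:=q(1+|\beta|)>Q$. So \eqref{eq:I} and \eqref{eq:g} give
$|F^*|\lesssim H^{-n/k+\eps}\le Q^{-1}H^{1-n/k+\eps}$. Since $n_1(k)>3k$, this term
is $O(Q^{-1})=O(L^{-B})$ by \eqref{eq:conv}. \qed

\begin{remark}\label{rem:N}
Suppose that the cutoffs in \eqref{eq:approx} are formed with numbers
$N_\lambda\asymp N$ depending on $\lambda$, and call their sum $\Psi_\lambda$.
With $\Omega_\pm=\M(N,L^{C\pm1})^n$, we have
$\one_{\Omega_-}\le\Psi_\lambda\le\one_{\Omega_+}$. Let $F^\sharp$ be the analogue
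of $F^*$ with the sharp cutoff $\one_{\Omega_+}$. Then $F^*=\Psi_\lambda F^\sharp$ and
\[ F-\one_\M F^*=(1-\Psi_\lambda)\,(1-\one_{\Omega_-})F
+\Psi_\lambda\,(\one_{\Omega_+}F-\one_\M F^\sharp). \]
The multipliers $(1-\one_{\Omega_-})F$ and $\one_{\Omega_+}F-\one_\M F^\sharp$ do
not depend on $\lambda$ and obey \eqref{eq:point}, and $F^\sharp$ obeys the tail
bound. Uniformly in $\bxi$, the value $\Psi_\lambda(\bxi)$ has bounded variation as
a function of $N_\lambda$, which takes $O(\Lambda)$ values. By the
Rademacher--Menshov inequality \cite[Lemma 1]{Trojan} and Plancherel's theorem, the
maximal operator of the multipliers $\Psi_\lambda$ has $\ell^2$ norm $O(L)$. So
the proof loses one factor $L$, which is harmless as $B$ is arbitrary.
\end{remark}

\section{Comparison with a sieve majorant}\label{sec:sieve}

Let $c_r(x)=\sum_{b\in\U_r}e(bx/r)$ be Ramanujan's sum, which is multiplicative in
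$r$, and let $\tau$ be the divisor function. From now on $r$ and the coordinates of
$\br$ are squarefree.

\begin{lemma}\label{lem:sieve}
For $z\ge2$ there is a function $\nu=\sum_{r\le z^2}w(r)c_r\ge0$ such that
\[ \nu(\varpi)\ge\log z\quad\text{for }\varpi>z,\qquad
|w(r)|\le W(r):=\tau(r)^2/\varphi(r). \]
\end{lemma}

\begin{proof}
Let $G=\sum_{m\le z}\mu^2(m)/\varphi(m)$, so that $G\ge\log z$, and put
\[ \nu=\frac1G\Big(\sum_{r\le z}\frac{\mu(r)}{\varphi(r)}c_r\Big)^2 . \]
If $\varpi>z$, then $c_r(\varpi)=\mu(r)$ for $r\le z$, so $\nu(\varpi)=G$. Expand
the square as a sum over $r_1,r_2$, and factor each term over the primes. A prime
$\varpi$ dividing just one of $r_1,r_2$ contributes $-c_\varpi/(\varpi-1)$. A prime
dividing both contributes
\[ \frac{c_\varpi^2}{(\varpi-1)^2}=\frac1{\varpi-1}+\frac{\varpi-2}{(\varpi-1)^2}\,c_\varpi . \]
After multiplying out, each term is a multiple of some $c_r$ with $r\le z^2$. The
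term is determined by $r$, by one of three choices for each prime dividing $r$, and
by the product $m\le z$ of the primes that contribute the constant $1/(\varpi-1)$.
Its coefficient is at most $1/(\varphi(m)\varphi(r))$ in modulus. Summing over the
choices and over $m$ gives at most $G\,W(r)$.
\end{proof}

We begin the proof of Theorem \ref{thm:max}. As $A_*$ is bounded on $\ell^\infty$,
we may assume that $p<2$. The hypothesis on $p$ says that
\[ s:=2n/p'>s_k\ge2k,\qquad\text{where }1/p+1/p'=1 . \]
We may also assume that $f\ge0$ and discard finitely many $\lambda$. Let $N$ run
over large powers of $2$, and apply Lemma \ref{lem:sieve} with $z=N^c$. The small
constant $c>0$ is chosen below. The coefficients $w(r)$ depend on $N$, but their
bound $W(r)$ does not. We have
\begin{equation}\label{eq:mass}
\sum_{r\le z^2}|w(r)|\varphi(r)\lesssim z^3 .
\end{equation}
The weight $v=(\nu+z\one_{[1,z]})\one_{[1,N]}$ is nonnegative, and
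$\log\varpi\le c^{-1}v(\varpi)$ for all $\varpi\le N$. Put
\[ K_{N,\theta}(\bx)=N^{-n}v(x_1)\cdots v(x_n)\,e(\theta\form(\bx)). \]
For $N/2<\lambda^{1/k}\le N$, the bound \eqref{eq:R} and orthogonality give
\begin{equation}\label{eq:major}
\omega_\lambda\star f\lesssim N^k\int_\T(K_{N,\theta}\star f)\,e(-\lambda\theta)\,d\theta
\le N^k\int_\T|K_{N,\theta}\star f|\,d\theta .
\end{equation}
Both the primes and $\lambda$ have now disappeared. We split $\T$ into
$\M=\M(N^k,P)$, where $P=N^{1/8}$, and its complement $\mathfrak m$.

By \eqref{eq:mass}, $\nu$ is a combination of additive characters whose
coefficients have total size $O(z^3)$. The term $z\one_{[1,z]}$ has mass at most
$z^2$, and $T(\theta)\ge N^{-1}$ by Parseval's identity. Hence
\[ \|K_{N,\theta}\|_1\lesssim z^{3n},\qquad
\|\widehat{K_{N,\theta}}\|_\infty\lesssim z^{3n}T(\theta)^n . \]
The Riesz--Thorin theorem yields
$\|K_{N,\theta}\star f\|_p\lesssim z^{3n}T(\theta)^s\|f\|_p$, and then Lemma
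\ref{lem:Weyl} yields
\[ \Big\|N^k\int_{\mathfrak m}|K_{N,\theta}\star f|\,d\theta\Big\|_p
\lesssim z^{3n}N^{-\delta}\|f\|_p . \]
This is summable over $N$ if $c<\delta/(3n)$. It remains to treat $\M$.

\section{Estimation of the major arc contribution}\label{sec:major}

Write $\pr{\br}=r_1\cdots r_n$, $w(\br)=\prod_jw(r_j)$ and $W(\br)=\prod_jW(r_j)$.
For $a\in\U_q$ and $\beta\in\R$, define
\[ u_{\br}(\bx)=e\big(a\form(\bx)/q\big)\prod_{j=1}^nc_{r_j}(x_j),\qquad
\phi_N(\by)=N^{-n}e\big(\beta\form(\by/N)\big)\one_{(0,N]^n}(\by). \]
If $\theta=a/q+\beta N^{-k}$, then $K_{N,\theta}$ differs from
$\sum_{\br\le z^2}w(\br)u_{\br}\phi_N$ by $O(z^{3n}/N)$ in $\ell^1$. The difference
consists of the terms containing $z\one_{[1,z]}$.

We factor $u_{\br}\phi_N$ approximately as a convolution. Let $h_j=qr_j^2$, so that
$u_{\br}$ is periodic under $\bh\Z^n$. Let $\Delta(\by)=\prod_j(1-|y_j|)_+$; the
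integer translates of $\Delta$ sum to $1$. Put
\[ \kappa_{\br}(\bx)=\pr{\bh}^{-1}\Delta(\bx/\bh)\,u_{\br}(\bx),\qquad
V_{N,\bh}(\bh\bmm)=\int_{\R^n}\phi_N(\by)\Delta(\bmm-\by/\bh)\,d\by
\quad(\bmm\in\Z^n), \]
and let $V_{N,\bh}$ vanish off $\bh\Z^n$. The arithmetic factor $\kappa_{\br}$ does
not depend on $N$ or $\beta$. By periodicity,
\[ V_{N,\bh}\star\kappa_{\br}(\bx)=u_{\br}(\bx)\int_{\R^n}\phi_N(\by)
\sum_{\bmm}\Delta(\bmm-\by/\bh)\Delta(\bx/\bh-\bmm)\,\frac{d\by}{\pr{\bh}} . \]
The integral is a weighted average of $\phi_N$ over the box $|y_j-x_j|\le2h_j$. On
$\M$ we have $q,|\beta|\le P$, so $h_j\le Pz^4\le N$ if $c\le1/8$. This average
therefore differs from $\phi_N(\bx)$ by $O(N^{-n-1}P^2z^4)$, except at
$O(N^{n-1}Pz^4)$ points near the boundary of the cube, where the difference is
$O(N^{-n})$. As $|c_r|\le\varphi(r)$, we conclude from \eqref{eq:mass} that
\begin{equation}\label{eq:factor}
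\Big\|K_{N,\theta}-\sum_{\br\le z^2}w(\br)\,V_{N,\bh}\star\kappa_{\br}\Big\|_1
\lesssim z^{3n+4}P^2/N\qquad(\theta\in\M).
\end{equation}
The two factors are handled by one lemma each.

\begin{lemma}\label{lem:analytic}
Uniformly in $\bh$, we have
$\big\|\sup_N|V_{N,\bh}\star f|\big\|_p\lesssim(1+|\beta|)^{-s/k+\eps}\|f\|_p$.
\end{lemma}

\begin{lemma}\label{lem:arith}
We have
$\sum_{\br}W(\br)\|\kappa_{\br}\star f\|_p\lesssim q^{-s/k+\eps}\|f\|_p$.
\end{lemma}

Since $N^k|\M|\le2P^2$, the error in \eqref{eq:factor} contributes
$O(z^{3n+4}N^{-1/2}\|f\|_p)$ to the $\ell^p$ norm of \eqref{eq:major}. This is
summable over $N$ if $c<1/(6n+8)$. Hence
\begin{align*}
\Big\|\sup_NN^k\int_\M|K_{N,\theta}\star f|\,d\theta\Big\|_p
&\lesssim\|f\|_p+\sum_{q,a}\int_\R\sum_{\br}W(\br)
\Big\|\sup_N|V_{N,\bh}\star\kappa_{\br}\star f|\Big\|_p\,d\beta\\
&\lesssim\|f\|_p+\|f\|_p\sum_{q,a}\int_\R\big(q(1+|\beta|)\big)^{-s/k+\eps}\,d\beta .
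\end{align*}
As $s>2k$, the last sum converges by \eqref{eq:conv}. This proves Theorem
\ref{thm:max}, given the lemmas.

\subsection{Proofs of the lemmas}

\begin{proof}[Proof of Lemma \ref{lem:analytic}]
We first bound $\Phi G=\sup_N|\phi_N\star G|$ for functions $G$ on $\R^n$. Put
$b=1+|\beta|$ and $\chi_N=|\phi_N|=N^{-n}\one_{(0,N]^n}$. By the Hardy--Littlewood
theorem, $\Phi$ is bounded on $L^{p_0}$ for every $p_0>1$, uniformly in $\beta$.

Let $\alpha=\int\phi_N=I(\beta,0)^n$, which is $O(b^{-n/k})$. The function
$\phi_N-\alpha\chi_N$ has integral zero. Together with \eqref{eq:I}, this gives
\[ \big|\widetilde{\phi_N}(\bxi)-\alpha\widetilde{\chi_N}(\bxi)\big|
\lesssim\min\big(b^{-n/k},\,|N\bxi|,\,|N\bxi|^{-1/k}\big). \]
The sum of the squares over dyadic $N$ is $O(b^{-2n/k}\log2b)$. Since
\[ \Phi G\le|\alpha|\sup_N|\chi_N\star G|
+\Big(\sum_N|(\phi_N-\alpha\chi_N)\star G|^2\Big)^{1/2}, \]
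Plancherel's theorem shows that $\Phi$ has norm $O(b^{-n/k+\eps})$ on $L^2$.
Interpolation with $p_0$ close to $1$ gives the norm $O(b^{-s/k+\eps})$ on $L^p$.

Now fix a coset $\bx_0+\bh\Z^n$. Let $G$ equal $f(\bx_0+\bh\bmm)$ on the box
$\bh(\bmm+[0,1)^n)$, for each $\bmm\in\Z^n$. As $\Delta(\by)$ is the volume of
$[0,1)^n\cap(\by+[0,1)^n)$, the value $V_{N,\bh}\star f(\bx_0+\bh\bmm)$ is exactly
the mean of $\phi_N\star G$ over that box. By Jensen's inequality,
\[ \sum_{\bmm}\sup_N|V_{N,\bh}\star f(\bx_0+\bh\bmm)|^p
\le\pr{\bh}^{-1}\|\Phi G\|_{L^p}^p
\lesssim b^{p(-s/k+\eps)}\sum_{\bmm}|f(\bx_0+\bh\bmm)|^p . \]
Summing over the cosets completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:arith}]
The kernel $\kappa_{\br}$ is the tensor product of the kernels
\[ \kappa_r(x)=h^{-1}(1-|x|/h)_+\,e(ax^k/q)\,c_r(x),\qquad h=qr^2 . \]
Write $r=d\rho$ with $d=(q,r)$. Then $(\rho,q)=1$, because $r$ is squarefree. The
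$\ell^1$ norm of $\kappa_r$ is the mean of $|c_r|$ over a period, so
\begin{equation}\label{eq:l1}
\|\kappa_r\|_1=\prod_{\varpi\mid r}2(1-1/\varpi)\le\tau(r)\lesssim d\rho^\eps .
\end{equation}

Next let $\mathcal F_h(\eta)=h^{-1}\sum_x(1-|x|/h)_+e(x\eta)$ be the normalized
Fej\'er kernel. With $\|\eta\|$ the distance from $\eta$ to $\Z$, it satisfies
\[ 0\le\mathcal F_h(\eta)\lesssim(1+h\|\eta\|)^{-2},\qquad
\sum_{t\bmod q}\mathcal F_{qr^2}(\eta+t/q)=\mathcal F_{r^2}(q\eta). \]
Expand $e(ax^k/q)$ in the characters $e(tx/q)$. The coefficients are
$O(q^{-1/k+\eps})$ by \eqref{eq:complete}, so
\[ |\widehat{\kappa_r}(\xi)|\lesssim q^{-1/k+\eps}\sum_{b\in\U_r}\mathcal F_{r^2}(q\xi+qb/r)
\lesssim q^{-1/k+\eps}\,d\sum_{b\in\U_\rho}\big(1+\rho^2\|q\xi+b/\rho\|\big)^{-2}. \]
Here we used that $qb/r$ runs $\varphi(d)$ times over the reduced fractions with
denominator $\rho$, modulo $1$. The reduced fractions with $D\le\rho<2D$ are
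$(2D)^{-2}$-separated, so the last sum, summed over these $\rho$, is $O(1)$. Thus,
uniformly in $\xi$ and $d$,
\begin{equation}\label{eq:l2}
\sum_\rho d^{-1}\rho^{-\eps}|\widehat{\kappa_{d\rho}}(\xi)|\lesssim q^{-1/k+\eps}.
\end{equation}

Fix $\bd$, and put
$U_{\brho}f=\pr{\bd}^{-1}\pr{\brho}^{-\eps}\kappa_{\bd\brho}\star f$. By
\eqref{eq:l1}, \eqref{eq:l2} and Plancherel's theorem,
\[ \sup_{\brho}\|U_{\brho}f\|_1\lesssim\|f\|_1,\qquad
\Big(\sum_{\brho}\|U_{\brho}f\|_2^2\Big)^{1/2}\lesssim q^{-n/k+n\eps}\|f\|_2 . \]
The Riesz--Thorin theorem for mixed norms, with parameter $2/p'$, gives
\[ \Big(\sum_{\brho}\|U_{\brho}f\|_p^{p'}\Big)^{1/p'}\lesssim q^{-s/k+n\eps}\|f\|_p . \]
Finally,
$W(\bd\brho)\|\kappa_{\bd\brho}\star f\|_p
\lesssim q^{n\eps}\pr{\brho}^{-1+2\eps}\|U_{\brho}f\|_p$.
The sequence $\pr{\brho}^{-1+2\eps}$ lies in $\ell^p$ for small $\eps$, since $p>1$.
Apply H\"older's inequality in $\brho$, and sum over the at most $\tau(q)^n$ choices
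of $\bd$. As $\eps$ is arbitrary, the lemma follows.
\end{proof}

\end{document}
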